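# Global smooth solutions and shock formation for the Euler–Vlasov system on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the compressible Euler equations coupled by drag to a Vlasov equation on $\mathbb T\times\mathbb R$, with neither viscosity nor velocity diffusion. For data of small amplitude, whose gradients may be large, we find an explicit and asymptotically sharp threshold between global regularity and shock formation. Below the threshold, the solution converges exponentially to a monokinetic state. In particular, a cold cloud of particles of any positive mass, even a localized one, prevents $C^1$-small sound waves from breaking. The proof combines a conditional decay estimate for the energy with the transversality of particle and sound trajectories.

**Contents.** 1. Introduction. 2. Main results. 3. Energy dissipation and conditional decay. 4. Particle trajectories and bounds on the density. 5. A Riccati equation for the gradients. 6. Global regularity below the threshold. 7. Shock formation above the threshold. 8. Appendix.

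## 1. Introduction

The barotropic Euler–Vlasov system, for $x\in\mathbb T=\mathbb R/\mathbb Z$ and $v\in\mathbb R$, reads

$$\partial_tf+v\,\partial_xf+\partial_v\big[\kappa(\varrho)(u-v)f\big]=0,\tag{1.1}$$

$$\partial_t\varrho+\partial_x(\varrho u)=0,\tag{1.2}$$

$$\partial_t(\varrho u)+\partial_x\big(\varrho u^2+p(\varrho)\big)=\kappa(\varrho)(j-nu),\tag{1.3}$$

where
$$n(t,x):=\int_{\mathbb R}f\,dv,\qquad j(t,x):=\int_{\mathbb R}vf\,dv .$$
It is a basic model of a thin spray [19]. Droplets with distribution function $f$ move through an inviscid gas of density $\varrho$ and velocity $u$, and the two phases exchange momentum by drag. The pressure $p$ and the drag coefficient $\kappa$ are smooth on $(0,\infty)$, with $p'>0$ and $\kappa>0$. This covers both usual drag laws, $\kappa=1$ and $\kappa=\varrho$.

Baranger and Desvillettes [2] constructed local classical solutions in 2006. In dimension one, global weak solutions were obtained by Cao and Jiang [5] and by Cao [4]. These results leave open whether smooth solutions close to equilibrium stay smooth. Without particles they do not: by Lax's theorem [11], every nonconstant small periodic wave in a genuinely nonlinear gas breaks in finite time.

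The known global results for compressible gases rely on additional dissipation. When a Fokker–Planck term is added to (1.1), small perturbations of a Maxwellian are global, by work of Duan and Liu [8], Li, Ni and Wang [12], and Li and Shou [14]. When the gas is viscous, solutions converge to a monokinetic state. Li and Shou [13] proved this in dimension one, and Baradat, Ertzbischoff and Han-Kwan [1] treated data near equilibrium in higher dimension. For incompressible viscous fluids, this convergence was obtained conditionally by Choi and Kwon [6], and for data near equilibrium by Han-Kwan, Moussa and Moyano [10]. The theory of [1] requires the fluid velocity to be one derivative smoother than the moments of $f$, a gain that is absent from the energy estimates for (1.2)–(1.3).

The closest result without such dissipation is due to Ren and Yu [17]. They replace (1.2)–(1.3) by the inviscid Burgers equation, and prove that a smooth solution is global exactly when $\partial_xu_0+n_0\ge0$. Their argument rests on an exact transport equation for $\partial_xu+n$, which does not survive in the presence of pressure.

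It is also classical that friction against a fixed medium prevents small shocks; see Nishida [16], and Sugiyama [18] for variable coefficients. The drag in (1.3) is different in three respects. It only damps the relative velocity, it vanishes outside the cloud, and its coefficient $n$ is a moment of a function that concentrates to a Dirac mass.

We prove that this drag is nevertheless sufficient, and we determine which waves it can keep from breaking. We know of no earlier global existence theorem for smooth solutions of (1.1)–(1.3) near equilibrium.

### 1.1. Smooth solutions and admissible data

We write $\langle\cdot\rangle$ for the mean on $\mathbb T$ and $\|\cdot\|_q$ for the norm of $L^q(\mathbb T)$. We set $\|\psi\|_{W^{1,\infty}}=\|\psi\|_\infty+\|\partial_x\psi\|_\infty$. After a change of units and a Galilean transformation, we may assume
$$\langle\varrho_0\rangle=1,\qquad \kappa(1)=1,\qquad \langle\varrho_0u_0+j_0\rangle=0.\tag{1.4}$$

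**Definition 1.1.** A *smooth solution* on $[0,T)$ is a $C^\infty$ solution with $\varrho>0$ and $f\ge0$, such that $f$ has compact support in $[0,T']\times\mathbb T\times\mathbb R$ for each $T'<T$.

Smooth data generate a unique maximal smooth solution (Proposition 8.1). We denote its lifespan by $T^*$.

The sound speed and the Riemann invariants are
$$c(\varrho):=\sqrt{p'(\varrho)},\qquad r_\pm:=u\pm\int_1^\varrho\frac{c(s)}s\,ds .$$
We put $c_0:=c(1)$ and $y_\pm:=\partial_xr_\pm$, and write $y_\pm^0$ for the initial values. For smooth solutions, (1.2)–(1.3) is equivalent to
$$D_\pm r_\pm=G,\qquad D_\pm:=\partial_t+(u\pm c)\partial_x,\qquad G:=\frac{\kappa(\varrho)}\varrho(j-nu).\tag{1.5}$$
We assume throughout that the gas is genuinely nonlinear:
$$\alpha_0:=\frac{2p'(1)+p''(1)}{4p'(1)}>0 .$$
For $p=\varrho^\gamma$, one has $\alpha_0=(\gamma+1)/4$.

**Definition 1.2.** Let $M,K>0$ and $0<\varepsilon\le1/2$. Smooth data $(\varrho_0,u_0,f_0)$ satisfying (1.4) are *$(M,K,\varepsilon)$-admissible* if
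$$f_0(x,v)=m\big(x,v-U_0(x)\big),$$
where $U_0$ and $m\ge0$ are smooth, $m(x,\xi)=0$ for $|\xi|\ge\varepsilon$, and
$$\langle n_0\rangle\ge M,\qquad \int_{\mathbb R}\|m(\cdot,\xi)\|_{W^{1,\infty}}\,d\xi\le K,\qquad \|y^0_\pm\|_\infty\le K,\tag{1.6}$$
$$\|\varrho_0-1\|_\infty+\|u_0\|_\infty+\|U_0\|_{W^{1,\infty}}\le\varepsilon .\tag{1.7}$$

Only $\varepsilon$ will be small. A typical profile is
$$m(x,\xi)=n_0(x)\,\nu^{-1}\vartheta(\xi/\nu),\qquad 0<\nu\le\varepsilon,\tag{1.8}$$
where $\vartheta\ge0$ is smooth, even, supported in $[-1,1]$ and of integral one. The density $n_0$ may be large, and it may vanish on most of the circle.

### 1.2. Heuristics for the steepening of sound waves

Consider a wave of small amplitude and short wavelength. The particles have no time to follow its oscillations, so they act like a medium at rest with density $n_0$. The wave travels at speed $\pm c_0$. Along the ray issued from $x$, its slope should therefore obey
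$$\partial_t\overline Z_\pm=-\alpha_0\overline Z_\pm^2-\tfrac12n_0(x\pm c_0t)\,\overline Z_\pm,\qquad \overline Z_\pm(0,x)=y^0_\pm(x).\tag{1.9}$$
Equations of this type are familiar from the theory of acceleration waves in dissipative materials [7]. Setting
$$A_\pm(t,x):=\frac12\int_0^tn_0(x\pm c_0s)\,ds,\qquad \Delta_\pm(t,x):=1+\alpha_0y_\pm^0(x)\int_0^te^{-A_\pm(s,x)}ds,$$
the solution of (1.9) is
$$\overline Z_\pm=y_\pm^0\,e^{-A_\pm}/\Delta_\pm .\tag{1.10}$$

A ray crosses the whole cloud in time $1/c_0$, and $A_\pm$ increases by at least $M/(2c_0)$ during each such period. Hence
$$e^{-(A_\pm(t,x)-A_\pm(s,x))}\le e^{M/(2c_0)}e^{-M(t-s)/2},\qquad 0\le s\le t.\tag{1.11}$$
One thus expects the slope to decay if $\Delta_\pm$ stays away from zero, and to blow up if $\Delta_\pm$ vanishes.

### 1.3. The threshold parameter

**Definition 1.3.** For admissible data, we set
$$\tau_\pm(x):=\int_0^\infty e^{-A_\pm(t,x)}dt,\qquad \Lambda:=\max_{\pm}\max_{x\in\mathbb T}\big(-\alpha_0\,\tau_\pm(x)\,y^0_\pm(x)\big).$$
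If $\Lambda>1$, we denote by $\overline T$ the first time at which $\Delta_+$ or $\Delta_-$ vanishes somewhere on $\mathbb T$.

Summing over successive periods gives
$$\tau_\pm\le\frac1{c_0\,(1-e^{-M/(2c_0)})}\le\frac1{c_0}+\frac2M .\tag{1.12}$$

## 2. Main results

The laws $p$ and $\kappa$ are fixed, and all constants may depend on them. We write $W_1$ for the Wasserstein distance between measures of equal mass.

**Theorem 2.1.** *Let $M,K>0$ and $\delta\in(0,1)$. There exist $\varepsilon_0,\lambda,C>0$ with the following property. If $\varepsilon\le\varepsilon_0$ and the data are $(M,K,\varepsilon)$-admissible with*
$$\Lambda\le1-\delta,$$
*then $T^*=+\infty$. The density $n(t)$ converges uniformly to some $n_\infty\in C(\mathbb T)$, and for all $t\ge0$,*
$$\|\varrho(t)-1\|_\infty+\|u(t)\|_\infty+W_1\big(f(t),n_\infty\otimes\delta_{v=0}\big)\le C\varepsilon^{2/3}e^{-\lambda t},\tag{2.1}$$
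$$\|\partial_x\varrho(t)\|_\infty+\|\partial_xu(t)\|_\infty\le Ce^{-\lambda t},\qquad \|n(t)-n_0\|_\infty\le C\varepsilon^{2/3}.\tag{2.2}$$

The next theorem shows that the value $1$ is optimal.

**Theorem 2.2.** *Let $M,K>0$ and $\delta\in(0,1)$. There exist $\varepsilon_0,C>0$ with the following property. If $\varepsilon\le\varepsilon_0$ and the data are $(M,K,\varepsilon)$-admissible with*
$$\Lambda\ge1+\delta,$$
*then $T^*<+\infty$ and $|T^*-\overline T|\le\delta$. For all $t<T^*$,*
$$\|\varrho(t)-1\|_\infty+\|u(t)\|_\infty+\|n(t)-n_0\|_\infty\le C\varepsilon^{2/3},\tag{2.3}$$
*whereas for $t$ close to $T^*$,*
$$\frac{1}{C(T^*-t)}\le-\min_{x}\partial_xu(t,x)\le\frac C{T^*-t}.\tag{2.4}$$

The singularity is thus a blow-up of the gradient of the gas velocity, and the particle density remains bounded.

By (1.12), Theorem 2.1 with $\delta=1/2$ has the following consequence, which covers all gas perturbations that are small in $C^1$.

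**Corollary 2.3.** *Let $M,K>0$. For $\varepsilon$ small enough, the conclusions of Theorem 2.1 hold for all $(M,K,\varepsilon)$-admissible data such that*
$$y^0_\pm\ge-\frac{c_0M}{2\alpha_0(M+2c_0)} .$$

**Remark 2.1.** Both regimes occur. Take $p=\varrho^\gamma$, the profile (1.8) with $n_0\equiv M$ and $U_0=0$, and
$$\varrho_0=1,\qquad u_0=\frac B{2\pi N}\sin(2\pi Nx),\qquad \varepsilon=\frac B{2\pi N}.$$
Then $\Lambda=(\gamma+1)B/(2M)$. For large integers $N$, the solution is global if $0<B<2M/(\gamma+1)$ and forms a shock if $B>2M/(\gamma+1)$.

**Remark 2.2.** The threshold is sharp in the limit $\varepsilon\to0$. For fixed $\varepsilon$, the theorems leave a narrow band around $\Lambda=1$ undecided, and they say nothing about large amplitudes.

**Remark 2.3.** The theorems apply to plane flows on $\mathbb T^d$. Suppose that the data depend only on $x_1$, that $u_0$ is parallel to the first axis, and that $f_0$ is even in $(v_2,\dots,v_d)$. Then the transverse drag vanishes, and the marginal of $f$ in $(x_1,v_1)$ solves (1.1). We make no claim about general data in higher dimension.

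### 2.1. The case of cold dust

None of our constants depends on $\|f_0\|_{L^\infty}$. We can therefore pass to the limit $f=n\,\delta_{v=U}$. This gives the barotropic dusty gas equations (see Marble [15]), which consist of (1.2)–(1.3) with $j=nU$, together with
$$\partial_tn+\partial_x(nU)=0,\qquad \partial_tU+U\partial_xU=\kappa(\varrho)(u-U).\tag{2.5}$$

**Corollary 2.4.** *Let $(\varrho_0,u_0,n_0,U_0)$ be smooth, and suppose that the associated data (1.8) satisfy the assumptions of Theorem 2.1. Then the dusty gas equations have a global solution in the sense of distributions, with $\varrho,u,U$ Lipschitz, such that*
$$\|(\varrho-1,u,U)(t)\|_{W^{1,\infty}}\le Ce^{-\lambda t},\qquad \|n(t)-n_0\|_\infty\le C\varepsilon^{2/3}.$$

### 2.2. Strategy and plan of the paper

The proof is a bootstrap on the amplitude of the solution, the quantity $\|n-n_0\|_\infty$, and the gradient of the gas variables. It uses no bound on derivatives of $f$ at positive times.

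In Section 3 we show that the energy decays exponentially as long as the amplitude is small and $n$ stays close to $n_0$. We use three correctors. One of them is a nonlinear version of the multiplier used for locally damped waves, see Zuazua [20]. No bound on the gradient enters this step.

In Section 4 we control $n$ by a change of variables along particle trajectories. Closing a conditional energy estimate by interpolation and such a change of variables is the method of Han-Kwan, Moussa and Moyano [10], which builds on [3, 6]. Their condition that $\int\|\partial_xu\|_\infty\,dt$ be small fails here. We decompose the cloud into streams, as in the multiphasic formulation [1], and use (1.2) to write $\partial_xu$ as a derivative along trajectories, up to a quadratic error.

In Section 5 we derive (1.9) with a remainder. The obstacle is the term $\partial_xf$ in $\partial_xG$. Since the particles are slower than sound, we can remove it by the decomposition of derivatives that Glassey and Strauss [9] used for the Vlasov–Maxwell system.

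Section 6 closes the bootstrap and proves Theorem 2.1 and Corollary 2.4. Section 7 proves Theorem 2.2. The appendix contains the local theory.

## 3. Energy dissipation and conditional decay

From now on, $(\varrho,u,f)$ is the maximal smooth solution issued from $(M,K,\varepsilon)$-admissible data.

**Notation.** The constants $C$, and those implied by $\lesssim$, $\simeq$ and $O(\cdot)$, depend only on $p,\kappa,M,K$. A subscript indicates any further dependence. We write
$$\sigma:=\varrho-1,\qquad w:=v-u,\qquad F:=\int wf\,dv=j-nu.$$

### 3.1. Conservation laws and controlled solutions

The masses of both phases and the total momentum are conserved. By (1.4),
$$\langle\sigma\rangle=0,\qquad \langle\varrho u\rangle=-\langle j\rangle.\tag{3.1}$$
Let $H(\varrho):=\int_1^\varrho p'(s)s^{-1}ds$ and $\Pi(\varrho):=\int_1^\varrho H(s)\,ds$. The equations give
$$\partial_tu+\partial_x\big(\tfrac12u^2+H\big)=G,\qquad \partial_tj+\partial_x\!\int v^2f\,dv=-\kappa F.\tag{3.2}$$
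Define
$$\mathcal K:=\iint v^2f,\qquad \mathcal E:=\int\big(\tfrac12\varrho u^2+\Pi(\varrho)\big)+\tfrac12\mathcal K,\qquad \mathcal D:=\iint\kappa w^2f .$$
The energy of the gas has time derivative $\iint\kappa uwf$, and that of the particles has time derivative $-\iint\kappa vwf$. Therefore
$$\mathcal E'+\mathcal D=0.\tag{3.3}$$

For $x\in\mathbb R$ and $|\xi|\le\varepsilon$, let $(X,V)(t;x,\xi)$ solve
$$\dot X=V,\qquad \dot V=\kappa(\varrho(t,X))\big(u(t,X)-V\big),\qquad (X,V)(0)=(x,U_0(x)+\xi).\tag{3.4}$$
Then $f(t)$ is the image of the measure $m\,dx\,d\xi$ on $\mathbb T\times\mathbb R$ under $(X,V)(t)$. The three quantities of the bootstrap are
$$a(t):=\|\sigma(t)\|_\infty+\|u(t)\|_\infty+\sup_{x,\,|\xi|\le\varepsilon}|V(t;x,\xi)|,$$
$$b(t):=\|n(t)-n_0\|_\infty,\qquad g(t):=\max_\pm\|y_\pm(t)\|_\infty .$$
They are continuous on $[0,T^*)$, with $a(0)\le2\varepsilon$, $b(0)=0$ and $g(0)\le K$.

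**Definition 3.1.** The solution is *controlled* on $[0,T]$, where $T<T^*$, if $a\le a_0$ and $b\le M/4$ on that interval.

Here $a_0\in(0,1/4]$ depends only on $p,\kappa,M,K$, and will be reduced finitely many times. We first choose it so that controlled solutions satisfy $1/2\le\kappa\le2$, and $|w|\le c/2$ on the support of $f$.

By (1.6), $n_0$ is bounded by $K$ and is $K$-Lipschitz, and $M\le K$. Let $I$ be the interval of length $M/(2K)$ centred at a maximum point of $n_0$. Then $n_0\ge3M/4$ on $I$. A controlled solution thus satisfies
$$n\le2K\ \text{ on }\mathbb T,\qquad n\ge M/2\ \text{ on }I,\qquad |G|\lesssim a,\qquad |\partial_x\varrho|+|\partial_xu|\lesssim g.\tag{3.5}$$

### 3.2. Conditional decay

**Proposition 3.1.** *There is $\lambda_0>0$, depending only on $p,\kappa,M,K$, such that a solution controlled on $[0,T]$ satisfies*
$$\mathcal E(t)\lesssim\varepsilon^2e^{-\lambda_0t},\qquad t\in[0,T].$$

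*Proof.* We have $\mathcal E\simeq\|\sigma\|_2^2+\|u\|_2^2+\mathcal K$ and $\mathcal E(0)\lesssim\varepsilon^2$. By (3.5) and the Cauchy–Schwarz inequality,
$$\mathcal D\lesssim\mathcal E,\qquad \|F\|_2^2+\|G\|_2^2\lesssim\mathcal D,\qquad \|j\|_2^2\lesssim\mathcal K,\qquad \int_Iu^2\lesssim\int nu^2\lesssim\mathcal K+\mathcal D.\tag{3.6}$$

Let $\partial_x^{-1}\psi$ denote the primitive of $\psi-\langle\psi\rangle$ with zero mean. Fix a nonnegative $\chi\in C_c^\infty(I)$ with $\langle\chi\rangle=1$ and $\|\chi\|_{W^{1,\infty}}\lesssim1$. Define
$$\mathcal C_1:=\int j\,\partial_x^{-1}\sigma,\qquad \mathcal C_2:=-\int u\,\partial_x^{-1}(\chi\sigma),\qquad \mathcal C_3:=\int\sigma u\,\partial_x^{-1}\chi .$$
Each of these is $O(\mathcal E)$.

*Step 1: the kinetic energy of the particles.* By (1.2) and (3.1), $\partial_t\partial_x^{-1}\sigma=-\varrho u-\langle j\rangle$. Together with (3.2), this gives
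$$\mathcal C_1'=\iint\sigma v^2f-\int\kappa F\,\partial_x^{-1}\sigma-\iint\varrho uvf-\langle j\rangle^2 .$$
We substitute $u=v-w$ in the third term and use $\sigma-\varrho=-1$ to get
$$\mathcal C_1'=-\mathcal K-\langle j\rangle^2+\iint\varrho vwf-\int\kappa F\,\partial_x^{-1}\sigma\le-\mathcal K+C\sqrt{\mathcal E\mathcal D}.\tag{3.7}$$

*Step 2: the gas density inside the cloud.* Let $\Theta:=\partial_x^{-1}(\chi\sigma)$. Then
$$\mathcal C_2'=-\int\big(\tfrac12u^2+H\big)\big(\chi\sigma-\langle\chi\sigma\rangle\big)-\int G\Theta-\int u\,\partial_t\Theta .$$
We have $\sigma H\simeq\sigma^2$ and $|\chi\sigma|\lesssim a$. Since $\langle\sigma\rangle=0$, we also have $|\langle H\rangle|\lesssim\|\sigma\|_2^2$. Finally,
$$\partial_t\Theta=-\chi\varrho u+\langle\chi\varrho u\rangle+\partial_x^{-1}(\chi'\varrho u),$$
so that $\|\partial_t\Theta\|_2\lesssim\|u\|_{L^2(I)}$. By (3.6), it follows that
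$$\mathcal C_2'\le-C^{-1}\!\int\chi\sigma^2+Ca\,\mathcal E+C\sqrt{\mathcal E(\mathcal K+\mathcal D)}.\tag{3.8}$$

*Step 3: the gas on the whole circle.* Equations (1.2) and (3.2) give the exact identity
$$\partial_t(\sigma u)+\partial_x\Phi=\sigma G,\qquad \Phi:=\big(\varrho-\tfrac12\big)u^2+\int_1^\varrho(s-1)H'(s)\,ds .$$
Since $|\sigma|\le1/4$, we have $\Phi\simeq u^2+\sigma^2$. Using (3.6), we obtain
$$\mathcal C_3'=\int(\chi-1)\Phi+\int\sigma G\,\partial_x^{-1}\chi\le-C^{-1}\mathcal E+C\!\int\chi\sigma^2+C(\mathcal K+\mathcal D)+C\sqrt{\mathcal E\mathcal D}.\tag{3.9}$$

*Step 4: conclusion.* Choose $\beta_2$ so large that the terms $\int\chi\sigma^2$ make a nonpositive contribution to $(\mathcal C_3+\beta_2\mathcal C_2)'$. After reducing $a_0$, Young's inequality gives
$$(\mathcal C_3+\beta_2\mathcal C_2)'\le-C^{-1}\mathcal E+C(\mathcal K+\mathcal D).$$
Next choose $\beta_1$ so large that (3.7) absorbs the term in $\mathcal K$. By Young's inequality again, $\mathcal C:=\mathcal C_3+\beta_2\mathcal C_2+\beta_1\mathcal C_1$ satisfies
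$$\mathcal C'\le-C^{-1}\mathcal E+C\mathcal D.$$
By (3.3), for $\beta_0$ large enough the functional $\beta_0\mathcal E+\mathcal C$ is comparable to $\mathcal E$ and has derivative at most $-C^{-1}\mathcal E$. Gronwall's lemma concludes the proof. ∎

We now fix $\lambda:=\min(\lambda_0/3,\,1/4,\,M/4)$.

**Corollary 3.2.** *If the solution is controlled and $g\le L$ on $[0,T]$, then $a(t)\lesssim_L\varepsilon^{2/3}e^{-\lambda t}$ on $[0,T]$.*

*Proof.* For $\sigma$ and $u$, combine Proposition 3.1 with the Gagliardo–Nirenberg inequality
$$\|\psi\|_\infty\lesssim\|\psi\|_2+\|\psi\|_2^{2/3}\|\partial_x\psi\|_\infty^{1/3}.$$
For $V$, equation (3.4) and the bounds on $\kappa$ give
$$|V(t)|\le2\varepsilon e^{-t/2}+2\int_0^te^{-(t-s)/2}\|u(s)\|_\infty\,ds .\qquad∎$$

## 4. Particle trajectories and bounds on the density

Let $J:=\partial_xX$, and define the nondecreasing function
$$\mathcal Q(t):=\varepsilon+\int_0^ta(s)\big(1+\min(1,t-s)\,g(s)\big)\,ds .$$
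The gradient appears only multiplied by the amplitude. The weight $\min(1,t-s)$ will keep $\mathcal Q$ small even when a shock forms.

**Proposition 4.1.** *There is $q_0>0$, depending only on $p,\kappa,M,K$, with the following property. If the solution is controlled on $[0,T]$ and $\mathcal Q(T)\le q_0$, then on $[0,T]$ we have $1/2\le J\le3/2$ and*
$$|\dot J(t)|\lesssim\varepsilon e^{-t/2}+a(t)+\int_0^te^{-(t-s)/2}a(s)\big(1+g(s)\big)\,ds,\tag{4.1}$$
$$b(t)\lesssim\mathcal Q(t).\tag{4.2}$$

*Proof.* All gas variables are evaluated at $(t,X)$, and $w=V-u$. Differentiating (3.4) in $x$ gives
$$\ddot J=-\kappa\dot J+\big(\kappa\,\partial_xu-\kappa'w\,\partial_x\varrho\big)J,\qquad J(0)=1,\quad \dot J(0)=U_0'(x).$$
Let $k(\varrho):=\int_1^\varrho\kappa(s)s^{-1}ds$, so that $k=O(a)$. By (1.2),
$$\frac d{dt}k\big(\varrho(t,X)\big)=-\kappa\,\partial_xu+\frac\kappa\varrho\,w\,\partial_x\varrho .$$
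The term $\kappa\,\partial_xu$ therefore cancels in the equation for $P:=\dot J+kJ$, which reads
$$\dot P+(\kappa-k)P=\Big[(\kappa-k)k+\Big(\frac\kappa\varrho-\kappa'\Big)w\,\partial_x\varrho\Big]J.$$
The bracket is $O(a(1+g))$, and $|P(0)|\lesssim\varepsilon$. After reducing $a_0$, we have $\kappa-k\ge1/2$.

As long as $|J|\le2$, Duhamel's formula and the relation $\dot J=P-kJ$ give (4.1). Since
$$\int_s^te^{-(t'-s)/2}dt'\le2\min(1,t-s),$$
integrating (4.1) yields $|J(t)-1|\lesssim\mathcal Q(t)$. If $q_0$ is small, a continuity argument shows that these bounds hold on all of $[0,T]$, with $|J-1|\le1/2$. We also have $|X-x|\le\int_0^ta\le\mathcal Q(t)$.

Thus $X(t;\cdot,\xi)$ induces a diffeomorphism of $\mathbb T$. Denote its inverse by $Y=Y(t;\cdot,\xi)$. Changing variables for each fixed $\xi$, we get
$$n(t,x)=\int_{|\xi|\le\varepsilon}\frac{m(Y,\xi)}{J(t;Y,\xi)}\,d\xi .\tag{4.3}$$
On the other hand, $n_0(x)=\int m(x,\xi)\,d\xi$. Since $|Y-x|+|J^{-1}-1|\lesssim\mathcal Q(t)$, the bound (4.2) follows from (1.6). ∎

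## 5. A Riccati equation for the gradients

We introduce the following functions of $\varrho$:
$$\theta:=\frac{\varrho c'}c,\qquad \phi:=\Big(\frac c{c_0\varrho}\Big)^{1/2},\qquad \alpha:=\frac{1+\theta}{2\phi},\qquad \mu:=\frac\kappa\varrho .$$
They satisfy $\phi(1)=\mu(1)=1$ and $\alpha(1)=\alpha_0$. The weight $\phi$ is Lax's integrating factor [11].

For a controlled solution, we set
$$\Psi_\pm(\varrho,w):=\frac{\phi\mu\,w}{\pm c-w},\qquad B_\pm:=\int\Psi_\pm f\,dv,\qquad Z_\pm:=\phi\,y_\pm-B_\pm+\tfrac12n_0\log\varrho .$$
The functions $B_\pm$ and $Z_\pm$ are smooth, because $|w|\le c/2$ on the support of $f$.

**Proposition 5.1.** *A controlled solution satisfies*
$$|Z_\pm-\phi y_\pm|\lesssim a,\qquad |Z_\pm-y_\pm|\lesssim a(1+g),\tag{5.1}$$
*and*
$$D_\pm Z_\pm=-\alpha(\varrho)Z_\pm^2-\tfrac12n_0Z_\pm+S_\pm,\qquad |S_\pm|\lesssim a+(a+b)g.\tag{5.2}$$

*Proof.* The bounds (5.1) hold because $B_\pm$, $\log\varrho$ and $\phi-1$ are $O(a)$.

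*Step 1: the terms coming from the gas.* Since $y_\pm=\partial_xu\pm c\,\partial_x\log\varrho$, equations (1.2) and (3.2) give
$$D_\pm\log\varrho=-y_\mp,\qquad D_\pm u=G\pm c\,y_\mp.\tag{5.3}$$
We also have
$$\partial_x(u\pm c)=\frac{1+\theta}2y_\pm+\frac{1-\theta}2y_\mp,\qquad D_\pm\log\phi=\frac{1-\theta}2y_\mp .$$
Differentiate (1.5) in $x$ and multiply by $\phi$. The products $y_+y_-$ cancel, and we are left with
$$D_\pm(\phi y_\pm)=-\alpha\,(\phi y_\pm)^2+\phi\,\partial_xG.\tag{5.4}$$

*Step 2: the derivative of the drag.* From $G=\mu\int wf\,dv$ and $2\partial_xu=y_++y_-$, we get
$$\phi\,\partial_xG=\phi\mu\int w\,\partial_xf\,dv-\frac n2(y_++y_-)+O(ag).\tag{5.5}$$
The Vlasov equation can be written as
$$(\pm c-w)\,\partial_xf=D_\pm f-\kappa\,\partial_v(wf).$$
We multiply it by $\Psi_\pm$ and integrate in $v$:
$$\phi\mu\int w\,\partial_xf\,dv=D_\pm B_\pm-\int f\,D_\pm\Psi_\pm\,dv+\kappa\int wf\,\partial_w\Psi_\pm\,dv.$$
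The last term is $O(a)$. For the middle one, (5.3) gives
$$-D_\pm\Psi_\pm=\varrho\,\partial_\varrho\Psi_\pm\,y_\mp+\partial_w\Psi_\pm\,(G\pm c\,y_\mp).$$
On the support of $f$ we have $\partial_\varrho\Psi_\pm=O(a)$ and
$$\pm c\,\partial_w\Psi_\pm=\frac{\phi\mu\,c^2}{(\pm c-w)^2}=1+O(a).$$
By (3.5), it follows that $-\int fD_\pm\Psi_\pm\,dv=n\,y_\mp+O(a+ag)$. Substituting in (5.5), we find
$$\phi\,\partial_xG=D_\pm B_\pm+\frac n2(y_\mp-y_\pm)+O(a+ag).\tag{5.6}$$

*Step 3: decoupling the two families.* By (5.3) and the bound $|n_0'|\le K$,
$$D_\pm\big(\tfrac12n_0\log\varrho\big)=-\tfrac12n_0\,y_\mp+O(a).$$
Combining this with (5.4) and (5.6) yields
$$D_\pm Z_\pm=-\alpha(\phi y_\pm)^2-\tfrac12n_0y_\pm+\tfrac12(n-n_0)(y_\mp-y_\pm)+O(a+ag).$$
The third term is $O(bg)$. By (5.1), replacing $\phi y_\pm$ and $y_\pm$ by $Z_\pm$ in the first two terms costs $O(a+ag)$. This proves (5.2). ∎

We set $z(t):=\max_\pm\|Z_\pm(t)\|_\infty$. After a last reduction of $a_0$, controlled solutions satisfy $g\le2z+1$ and $\alpha_0/2\le\alpha\le2\alpha_0$. Hence there is $C_1$, depending only on $p,\kappa,M,K$, such that
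$$\big|D_\pm Z_\pm+\alpha Z_\pm^2\big|\le C_1(1+z).\tag{5.7}$$

## 6. Global regularity below the threshold

### 6.1. The bootstrap

This subsection is used in the proofs of both theorems. Given $L\ge K+1$, define
$$T_L:=\sup\big\{T<T^*:\ \text{the solution is controlled and } g\le L\text{ on }[0,T]\big\}.$$
This time is positive if $2\varepsilon<a_0$.

**Lemma 6.1.** *If $\varepsilon$ is small enough, depending on $L$, then for all finite $t\le T_L$,*
$$a(t)+|\dot J(t)|\lesssim_L\varepsilon^{2/3}e^{-\lambda t},\qquad b(t)\lesssim_L\varepsilon^{2/3},\qquad \tfrac12\le J(t)\le\tfrac32.\tag{6.1}$$
*Moreover, either $T_L=+\infty$, or $T_L<T^*$ and $g(T_L)=L$.*

*Proof.* On $[0,T_L)$, Corollary 3.2 gives the bound on $a$. Hence $\mathcal Q\lesssim_L\varepsilon^{2/3}$, and Proposition 4.1 gives the other bounds.

Suppose that $T_L$ is finite. By Proposition 8.1, $T_L<T^*$, and (6.1) extends to $t=T_L$ by continuity. For small $\varepsilon$ we then have $a(T_L)<a_0$ and $b(T_L)<M/4$. The definition of $T_L$ forces $g(T_L)=L$. ∎

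Let $\Gamma_\pm(t,x)$ be the flows of the vector fields $u\pm c$. By (6.1), up to time $T_L$,
$$|\Gamma_\pm(t,x)-(x\pm c_0t)|\lesssim\int_0^ta\lesssim_L\varepsilon^{2/3}.$$
As long as $\overline Z_\pm$ is defined, we consider the error
$$\omega_\pm(t,x):=Z_\pm\big(t,\Gamma_\pm(t,x)\big)-\overline Z_\pm(t,x).$$
Subtracting (1.9) from (5.2) gives
$$\partial_t\omega_\pm=-\big(\partial_tA_\pm+2\alpha_0\overline Z_\pm\big)\omega_\pm-\alpha_0\omega_\pm^2+\widetilde S_\pm,\tag{6.2}$$
where, with all fields evaluated at $(t,\Gamma_\pm)$,
$$\widetilde S_\pm=S_\pm+(\alpha_0-\alpha)Z_\pm^2+\tfrac12\big(n_0(x\pm c_0t)-n_0(\Gamma_\pm)\big)Z_\pm .$$
From (5.1), (5.2), (6.1) and the Lipschitz bound on $n_0$, we obtain up to time $T_L$
$$|z-g|\lesssim_L\varepsilon^{2/3}e^{-\lambda t},\qquad |\widetilde S_\pm|\lesssim_L\varepsilon^{2/3}\big(e^{-\lambda t}+z\big),\qquad |\omega_\pm(0)|\lesssim\varepsilon.\tag{6.3}$$

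### 6.2. Proof of Theorem 2.1

Since $\Lambda\le1-\delta$, we have $\Delta_\pm\ge\delta$ everywhere. By (1.10) and (1.11),
$$|\overline Z_\pm(t,x)|\le L_0e^{-Mt/2},\qquad L_0:=Ke^{M/(2c_0)}/\delta .$$
We take $L:=L_0+1$. The propagator of the linear part of (6.2) then satisfies
$$\exp\Big(-\int_s^t\big(\partial_tA_\pm+2\alpha_0\overline Z_\pm\big)\Big)\lesssim_Le^{-M(t-s)/2}.$$

Define the continuous function
$$N(t):=\sup_{s\le t}\,e^{\lambda s}\max_\pm\|\omega_\pm(s)\|_\infty .$$
The maps $\Gamma_\pm(s,\cdot)$ are onto, so $z(s)\le(L_0+N(t))e^{-\lambda s}$ for $s\le t$. We apply Duhamel's formula to (6.2), and use (6.3) and $\lambda\le M/4$. This gives
$$N(t)\lesssim_L\varepsilon^{2/3}\big(1+N(t)\big)+N(t)^2,\qquad N(0)\lesssim\varepsilon .$$
For small $\varepsilon$, a continuity argument yields $N\lesssim_L\varepsilon^{2/3}$ up to time $T_L$. By (6.3),
$$g(t)\le\big(L_0+C_L\varepsilon^{2/3}\big)e^{-\lambda t}<L .$$
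Lemma 6.1 now implies $T_L=T^*=+\infty$. This proves (2.2), and the bounds on $\varrho$ and $u$ in (2.1).

It remains to describe the limit of the particles. By (6.1), both $\dot X=V$ and $\dot J$ are $O_L(\varepsilon^{2/3}e^{-\lambda t})$. Hence $X$ and $J$ converge, uniformly in $(x,\xi)$, to continuous limits $X_\infty$ and $J_\infty=\partial_xX_\infty\ge1/2$. The inverse maps $Y$ converge uniformly to the inverse $Y_\infty$ of $X_\infty$. By (4.3), $n(t)$ converges uniformly to
$$n_\infty(x):=\int_{|\xi|\le\varepsilon}\frac{m(Y_\infty,\xi)}{J_\infty(Y_\infty,\xi)}\,d\xi .$$

The measures $f(t)$ and $n_\infty\otimes\delta_{v=0}$ are the images of $m\,dx\,d\xi$ under $(X,V)(t)$ and $(X_\infty,0)$ respectively. Therefore
$$W_1\big(f(t),n_\infty\otimes\delta_{v=0}\big)\le\iint\big(|X-X_\infty|+|V|\big)\,m\,dx\,d\xi\lesssim_L\varepsilon^{2/3}e^{-\lambda t}.\qquad∎$$

### 6.3. Proof of Corollary 2.4

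For the profiles (1.8), the moments $n_0$ and $j_0=n_0U_0$, the bounds (1.6) and the number $\Lambda$ do not depend on $\nu$. Theorem 2.1 thus provides global solutions $(\varrho^\nu,u^\nu,f^\nu)$ that satisfy (2.1), (2.2) and (6.1) uniformly in $\nu$.

By (1.5), the pairs $(\varrho^\nu,u^\nu)$ are uniformly Lipschitz in $(t,x)$. Along a sequence $\nu\to0$, they converge locally uniformly to a Lipschitz pair $(\varrho,u)$.

Let $(X,V)(t;x)$ solve (3.4) with these limit fields and with $\xi=0$. By Gronwall's lemma, $(X^\nu,V^\nu)(t;x,\xi)$ converges to $(X,V)(t;x)$, uniformly in $x$, in $|\xi|\le\nu$ and in bounded $t$. By (6.1), the difference quotients of $X(t;\cdot)$ lie in $[1/2,3/2]$, and $\|V(t)\|_{W^{1,\infty}}\lesssim_L\varepsilon^{2/3}e^{-\lambda t}$.

Define $U$ by $U(t,X(t;x))=V(t;x)$, and let $n(t)$ be the image of $n_0\,dx$ under $X(t)$. Then $U$ is Lipschitz and obeys the stated bound. The pair $(n,U)$ solves (2.5), the second equation holding almost everywhere by the chain rule.

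Finally, $n^\nu$ and $j^\nu$ are uniformly bounded, and the convergence of the trajectories gives $n^\nu\rightharpoonup n$ and $j^\nu\rightharpoonup nU$ weakly-$*$ in $L^\infty$. This allows us to pass to the limit in (1.2), (1.3) and (2.2). ∎

## 7. Shock formation above the threshold

We now prove Theorem 2.2. Assume that $\Lambda\ge1+\delta$. For a sign and a point at which the maximum defining $\Lambda$ is attained, (1.11) gives
$$\Delta_\pm(t,x)=1-\Lambda+\alpha_0|y^0_\pm(x)|\int_t^\infty e^{-A_\pm(s,x)}ds\le-\delta+Ce^{-Mt/2}.$$
Hence $\overline T\lesssim_\delta1$.

With $C_1$ as in (5.7), we fix $L\ge2K+4$ so large that
$$\frac4{\alpha_0(L-2)}\le\delta,\qquad Ks+C_1(1+s)\le\frac{\alpha_0}8s^2\quad\text{for all }s\ge L-2.\tag{7.1}$$
We then take $\varepsilon$ small, depending on $L$ and $\delta$.

*Step 1: the gradient reaches $L$.* The function $\overline z(t):=\max_\pm\|\overline Z_\pm(t)\|_\infty$ is continuous on $[0,\overline T)$, satisfies $\overline z(0)\le K$, and tends to $+\infty$ at $\overline T$. Let $t_1<\overline T$ be the first time at which $\overline z=L+3$.

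On $[0,\min(T_L,t_1)]$ we have $|z-g|\le1$ by (6.3). So $Z_\pm$ and $\overline Z_\pm$ are both $O(L)$ there. Since $t_1\lesssim_\delta1$, Gronwall's lemma applied to (6.2) gives
$$|\omega_\pm|\le C_{L,\delta}\,\varepsilon^{2/3}\le1 .$$
Thus $\overline z\le L+2$ on this interval, which implies $T_L<t_1$. By Lemma 6.1, $T_L<T^*$ and $g(T_L)=L$. In particular $z(T_L)\ge L-1$.

Let
$$\zeta(t):=\max_{\pm,\,x}\big(-Z_\pm(t,x)\big),\qquad \eta(t):=\max_{\pm,\,x}Z_\pm(t,x),$$
so that $z=\max(\zeta,\eta)$. Formula (1.10) shows that $\overline Z_\pm\le K$, and hence $\eta(T_L)\le K+1$. Consequently,
$$\zeta(T_L)\ge L-1>2\eta(T_L).\tag{7.2}$$

It follows that $\overline Z_\pm(T_L,x)\le-(L-2)$ for some sign and some $x$. From that time on, (1.9) and (7.1) give $\partial_t\overline Z_\pm\le-\frac{\alpha_0}2\overline Z_\pm^2$ at this point. Therefore
$$T_L<\overline T\le T_L+\delta.\tag{7.3}$$

*Step 2: the quadratic term dominates.* Let $T'$ be the supremum of the times $T<T^*$ such that the solution is controlled on $[0,T]$. By (6.1), $T'>T_L$.

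The functions $\zeta$ and $\eta$ are maxima, over a compact set of parameters, of the smooth functions $t\mapsto-Z_\pm(t,\Gamma_\pm(t,x))$ and $t\mapsto Z_\pm(t,\Gamma_\pm(t,x))$. They are thus locally Lipschitz on $[T_L,T')$. At almost every time, their derivatives can be computed along a characteristic on which the maximum is attained.

As long as $\zeta>L-2$ and $\zeta>2\eta$, we have $z=\zeta$. Then (5.7) and (7.1) give, almost everywhere,
$$\frac{\alpha_0}4\zeta^2\le\zeta'\le3\alpha_0\zeta^2,\qquad \eta'\le\frac{\alpha_0}8\zeta^2 .\tag{7.4}$$
So $\zeta$ and $\zeta-2\eta$ are nondecreasing. In view of (7.2), both conditions persist on $[T_L,T')$.

Integrating the first inequality in (7.4), we obtain
$$(t-s)\,z(s)\le\frac4{\alpha_0},\qquad T_L\le s<t<T'.\tag{7.5}$$
Taking $s=T_L$ and using (7.1) shows that $T'\le T_L+\delta$.

*Step 3: the solution remains controlled.* On $[T_L,T')$ we have $|D_\pm r_\pm|=|G|\lesssim a$ and $|\dot V|\lesssim a$. Moreover,
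$$a\simeq\|r_+\|_\infty+\|r_-\|_\infty+\sup|V| .$$
This interval has length at most one, so Gronwall's lemma gives $a(t)\lesssim a(T_L)\lesssim_L\varepsilon^{2/3}$ on it.

Next, $\min(1,t-s)\,g(s)\lesssim_L1$ for all $0\le s<t<T'$. For $s\le T_L$ this holds because $g(s)\le L$. For $s>T_L$ it follows from (7.5) and $g\le2z+1$. Hence, for $t<T'$,
$$\mathcal Q(t)\lesssim_L\varepsilon+\int_0^ta\lesssim_L\varepsilon^{2/3}.$$
Proposition 4.1 then gives $b\lesssim_L\varepsilon^{2/3}$ on $[0,T')$.

For small $\varepsilon$, we thus have $a\le a_0/2$ and $b\le M/8$ on $[0,T')$. This forces $T'=T^*$ and proves (2.3). It also shows that $T_L<T^*\le T_L+\delta$. Together with (7.3), this gives $|T^*-\overline T|\le\delta$.

*Step 4: the rate of blow-up.* By Proposition 8.1, $g$ is unbounded on $[0,T^*)$. Since $\zeta$ is nondecreasing after $T_L$, it tends to $+\infty$ at $T^*$. Integrating (7.4) up to $T^*$ yields
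$$\frac1{3\alpha_0(T^*-t)}\le\zeta(t)\le\frac4{\alpha_0(T^*-t)} .$$
By (5.1), $2\phi\,\partial_xu=Z_++Z_-+O(a)$. Since $\eta\le\zeta/2$,
$$-2\zeta\le\min_x(Z_++Z_-)\le-\zeta/2 .$$
This proves (2.4). ∎

## 8. Appendix: local existence and continuation

Local existence of classical solutions is due to Baranger and Desvillettes [2]. We recall the usual argument by characteristics, which gives the continuation criterion in the form used above.

**Proposition 8.1.** *Let $(\varrho_0,u_0,f_0)$ be smooth, with $\varrho_0>0$ and with $f_0\ge0$ compactly supported. There is a unique maximal smooth solution. If its lifespan $T^*$ is finite, then $\|\log\varrho(t)\|_{W^{1,\infty}}+\|u(t)\|_{W^{1,\infty}}$ is unbounded on $[0,T^*)$.*

*Proof.* The map $(\varrho,u)\mapsto r=(r_+,r_-)$ is a diffeomorphism from $(0,\infty)\times\mathbb R$ onto an open set $\mathcal O$. Fix a compact neighbourhood $\mathcal N\subset\mathcal O$ of the range of $r(0)$. Let $R$ bound $|u|$ on $\mathcal N$ and $|v|$ on the support of $f_0$.

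Let $(r^{(0)},f^{(0)})$ be equal to the data for all times. Define $(r^{(i+1)},f^{(i+1)})$ by solving the linear transport equations obtained from (1.5) and (1.1) by evaluating $u$, $c$, $\kappa$ and $G$ at the $i$-th iterate. As long as the $r^{(i)}$ take values in $\mathcal N$, the $f^{(i)}$ are nonnegative and supported in $|v|\le R$.

Let $N_\ell^{(i)}(t)$ be the $C^\ell$ norm of the $i$-th iterate in $(x,v)$. Differentiating the equations and integrating along characteristics gives
$$N_1^{(i+1)}(t)\le N_1(0)+\int_0^t\Xi_1\big(N_1^{(i)}\big)\big(1+N_1^{(i+1)}\big)\,ds,$$
and, for $\ell\ge2$,
$$N_\ell^{(i+1)}(t)\le N_\ell(0)+\int_0^t\Xi_\ell\big(N_{\ell-1}^{(i)}+N_{\ell-1}^{(i+1)}\big)\big(1+N_\ell^{(i)}+N_\ell^{(i+1)}\big)\,ds .$$
Here the $\Xi_\ell$ are nondecreasing functions that depend only on $\mathcal N$ and $R$. The second estimate holds because each product arising from Leibniz's rule contains at most one derivative of order $\ell$.

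The first estimate also bounds $\partial_tr^{(i+1)}$, through the equation. By induction, there is a time interval on which all iterates are bounded in $C^1$ and all the $r^{(i)}$ stay in $\mathcal N$. Its length depends only on $\mathcal N$, $R$, $N_1(0)$ and the distance from the range of $r(0)$ to the complement of $\mathcal N$. On the same interval, the second estimate gives uniform bounds in every $C^\ell$.

The sup norms $d^{(i)}$ of the differences of successive iterates satisfy
$$d^{(i+1)}(t)\le C'\int_0^t\big(d^{(i)}+d^{(i+1)}\big)\,ds,$$
where $C'$ depends on $\mathcal N$, $R$ and the $C^1$ bounds. The iterates therefore converge uniformly, and by interpolation in every $C^\ell$. The limit is a solution, and the equations give its regularity in time. The same difference estimate proves uniqueness.

Suppose finally that $T^*<\infty$ and that the norm in the statement stays bounded. Then $r$ remains in a compact subset of $\mathcal O$ and is bounded in $C^1$, and the velocity support of $f$ stays bounded. Differentiating (1.1) once shows that $f$ is bounded in $C^1$ on $[0,T^*)$. The construction can then be restarted from any $t<T^*$ with a lifespan independent of $t$, which contradicts the maximality of $T^*$. ∎
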